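# Counting connected components from a sampled subgraph: optimal rates without chordality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klusowski and Wu determined the minimax error for estimating the number of components of a chordal graph from a random induced subgraph, up to factors depending on the clique number. We remove the chordality assumption. For arbitrary $N$-vertex graphs of maximum degree $d\le N^{1-\gamma}$, we determine the minimax error up to a constant factor at every sampling ratio $p\le 1/2$. We also show that error $o(N)$ is attainable from $o(N)$ sampled vertices if and only if $d=o(N)$. For chordal graphs we give a characterization that is uniform in the clique number, and we find the sharp exponent when the clique number is unrestricted.

## 1. Introduction

Let $G$ be a graph on $N$ vertices with $\mathrm{cc}(G)$ components. Each vertex is placed in $S$ independently with probability $p$, and we observe $\tilde G=G[S]$ up to isomorphism. Throughout, $0<p\le 1/2$ and $q=1-p$. For a class $\mathcal G$ of $N$-vertex graphs, put

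$$\mathcal E(\mathcal G)=\frac1N\inf_{T}\sup_{G\in\mathcal G}\Big(\mathbb E\,|T(\tilde G)-\mathrm{cc}(G)|^2\Big)^{1/2}.$$

Write $\mathcal E_{\rm all}$ for the class of all graphs of maximum degree at most $d$. Write $\mathcal E_{\rm ch}$ for the subclass of chordal graphs with clique number at most $\omega$. The letters $c,C$ denote positive absolute constants that may change between occurrences, while $c_p,C_p$ may depend on $p$.

### Previous results

The problem goes back to Frank [F]. The main theorem of Klusowski and Wu [KW] is

$$\mathcal E_{\rm ch}^2=\Theta_\omega\Big(\min\Big\{1,\frac{d+1/p}{Np^{\omega-1}}\Big\}\Big),\tag{1}$$

where the lower bound is proved for $p<2^{-\omega}/100$. For unrestricted clique number they prove $\mathcal E_{\rm ch}^2\le C(d^2/N)^{p/(2-3p)}$. For arbitrary graphs they prove a lower bound of order $1/\log N$ on $\mathcal E_{\rm all}$, and they propose a heuristic estimator without guarantees.

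Khetan, Shah and Oh [KSO] later gave an estimator for general graphs that requires knowledge of the spectral gap. For disjoint unions of cliques, the problem is the distinct elements problem [WY]. There Polyanskiy and Wu [PW], building on [PSW], proved that $\mathcal E^2=N^{-p/q}$ up to logarithmic factors for fixed $p$. I know of no earlier determination of the rate for arbitrary graphs, or for chordal graphs of unbounded clique number.

### New results

Set $\kappa=\min\{\sqrt d,1/p\}$ and

$$\Lambda=\kappa\log\frac e{p\kappa}=\begin{cases}\sqrt d\,\log\dfrac{e}{p\sqrt d},& d\le p^{-2},\\[2mm] 1/p,& d\ge p^{-2}.\end{cases}$$

Note that $1\le\kappa\le\Lambda\le 1/p$.

**Theorem 1 (arbitrary graphs).** For $2\le d<N$,

$$c\min\Big\{1,\frac{\Lambda}{\log N}\Big\}\le\mathcal E_{\rm all}\le C\min\Big\{1,\frac{\Lambda}{\log (N/d)}\Big\}.$$

The lower bound holds even for bipartite graphs.

If $d\le N^{1-\gamma}$, the two bounds agree up to a factor $C/\gamma$. They need not agree when $d=N^{1-o(1)}$, but the consistency threshold below holds for every $d$.

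**Corollary 2.**

(a) Along any sequence of parameters, $\mathcal E_{\rm all}\to0$ if and only if $\Lambda=o(\log(N/d))$. In particular, this is achievable with some $p=o(1)$ if and only if $d=o(N)$.

(b) Let $d\le N^{1-\gamma}$ and $C/\log N\le\varepsilon\le c$, where constants may depend on $\gamma>0$. The least expected sample size $n=pN$ giving $\mathcal E_{\rm all}\le\varepsilon$ satisfies

$$n\asymp\frac{N}{\varepsilon\log N}\quad\text{if }\sqrt d\ge\varepsilon\log N,\qquad n\asymp \frac{N^{1-\Theta(\varepsilon/\sqrt d)}}{\sqrt d}\quad\text{otherwise.}$$

For chordal graphs, let $t=\sqrt{(d+1/p)/N}$ and $X_j\sim\mathrm{Bin}(j,p)$. Define the following convex program over $g:\{0,\dots,\omega-1\}\to\mathbb R$:

$$\Gamma=\inf_g\Big[\max_{0\le j<\omega}\big|\mathbb Eg(X_j)-\mathbf 1_{j\ge1}\big|+t\max_{0\le j<\omega}\big(\mathbb Eg(X_j)^2\big)^{1/2}\Big].$$

**Theorem 3 (chordal graphs).** For $2\le\omega\le d+1\le N$,

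$$c\,\frac{d-\omega+2}{d}\,\Gamma\le\mathcal E_{\rm ch}\le\sqrt2\,\Gamma .$$

In particular, $\mathcal E_{\rm ch}\asymp\Gamma$ with absolute constants whenever $d\ge2\omega$. Moreover, with $\theta=t(q/p)^{(\omega-1)/2}$:

(a) $\min\{2^{1-\omega},\theta\}\le\Gamma\le\min\{1,2\theta\}$.

(b) $\Gamma\le2t^{p/q}$.

(c) If $t\le1/e$ and $\omega\ge C_p\log^2(1/t)$, then $\Gamma\ge c_p\,t^{p/q}/\log(1/t)$.

Part (a) gives (1) for every $p\le1/2$. For unrestricted clique number, parts (b) and (c) give

$$\frac{c_p}{\log^2N}\Big(\frac dN\Big)^{p/(1-p)}\le\mathcal E_{\rm ch}^2\le C\Big(\frac dN\Big)^{p/(1-p)},\tag{2}$$

where the lower bound assumes $d\ge C_p\log^2N$. This improves the bound $(d^2/N)^{p/(2-3p)}$ of [KW] in both the base and the exponent.

The results also quantify the benefit of chordality. For $\log^2N\le d\le N^{1-\gamma}$, chordal graphs need $O(N\log(1/\varepsilon)/\log N)$ samples, whereas arbitrary graphs need $\Theta(N/(\varepsilon\log N))$.

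**Ideas used.** Discarding large components comes from [CRT]. Poisson smoothing comes from [OSW] and is also used in [KW]. The comparison of one long cycle with two short ones, and the form of the chordal estimator, come from [KW]. Lemma 7 adapts Špalek's dual polynomial for OR [S]. The duality and complex analysis in Section 5 follow [PSW, PW]. The main new ingredients are the estimator and variance bound of Section 2 and the graph construction of Section 4.

**Notation.** We write $v(H)$ for the number of vertices of $H$, and $\mathrm{rk}(H)=v(H)-\mathrm{cc}(H)$. The $\ell^1$ norm of a signed measure is $\|\cdot\|$, and $\delta_x$ is the point mass at $x$.

## 2. The upper bound in Theorem 1

### 2.1 The cluster polynomial

A *cluster* of a graph $H$ is a nonempty vertex set $A$ inducing a connected subgraph. Let $\partial A$ be the set of vertices outside $A$ that have a neighbor in $A$. For $0<s<1$, the quantity $W_s(A)=s^{|A|}(1-s)^{|\partial A|}$ is the probability that $A$ is a component after sampling at ratio $s$. Hence, for every vertex $v$,

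$$\sum_{A\ni v}W_s(A)=s,\qquad\text{and so}\qquad\sum_AW_s(A)\le s\,v(H).\tag{3}$$

Fix an integer $K\ge1$. Summing over clusters of size at most $K$, define

$$\Phi_H(z)=\sum_{|A|\le K}z^{|A|}(1-z)^{|\partial A|},\qquad\Psi_H(z)=z^K\Phi_H(z).$$

The value $\Phi_G(1)$ counts the components with at most $K$ vertices. The clusters of $\tilde G$ are the clusters of $G$ contained in $S$, and $\mathbb E(1-z/p)^{|\partial A\cap S|}=(1-z)^{|\partial A|}$. Therefore

$$|\mathrm{cc}(G)-\Phi_G(1)|\le N/K,\qquad\mathbb E\,\Phi_{\tilde G}(z/p)=\Phi_G(z).\tag{4}$$

**Lemma 4.** If $z\in\mathbb C\setminus\{0\}$ and $\operatorname{Re}(1/z)\ge3/4$, then

$$|\Psi_G(z)|\le8^{K-1}|z|^2N,\qquad\operatorname{Var}\Psi_{\tilde G}(z)\le2\cdot64^K|z|^2Nd.$$

*Proof.* We have $|z|\le4/3$. Put $s=|z|^2/8\le2/9$. Then

$$|1-z|^2=1-|z|^2\big(2\operatorname{Re}(1/z)-1\big)\le1-4s\le(1-s)^4.$$

Also $|z|^{K+k}\le8^Ks^k$ for $k\le K$. So in any graph $H$, the term of $\Psi_H(z)$ indexed by $A$ has modulus at most $8^KW_s(A)$. The first claim follows from (3).

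Now let $H$ be an induced subgraph of $G$. For $v\in V(H)$ put $D_v=|\Psi_H(z)-\Psi_{H-v}(z)|$. Deleting $v$ removes the terms with $v\in A$. It changes a term with $v\in\partial A$ and $|\partial A|=b$ by

$$|z|^{K+|A|}\,|z|\,|1-z|^{b-1}\le 3\cdot 8^KW_s(A)(1-s)^b,$$

because $|z|(1-s)^{-2}\le3$. All other terms are unchanged. Thus

$$D_v\le8^K\Big(s+3\sum_{A:\,v\in\partial A}W_s(A)(1-s)^{|\partial A|}\Big).$$

Every $A$ in this sum contains a neighbor of $v$, so (3) gives $D_v\le4\cdot8^Ksd$. Summing instead over $v$, and using $b(1-s)^b\le1/s$, gives $\sum_vD_v\le4\cdot8^KN$. Hence $\sum_vD_v^2\le2\cdot64^K|z|^2Nd$.

Finally, the Efron–Stein inequality states that

$$\operatorname{Var}f(S)\le q\,\mathbb E\sum_{v\in S}|f(S)-f(S\setminus \{v\})|^2 .$$

Apply it to $f(S)=\Psi_{G[S]}(z)$. ∎

### 2.2 The estimator

Let $\lambda=12K$ and $w_n=\mathbb P(\mathrm{Poisson}(\lambda)\ge n+K)$. Let $L$ be the linear functional on polynomials with $L(z^n)=w_n$. Define

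$$T=L\big(z\mapsto\Phi_{\tilde G}(z/p)\big).$$

By (4), $\mathbb ET=L(\Phi_G)$.

For a polynomial $f$ and $a>0$ with $a\ne1$, put

$$I_a(f)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=a}\zeta^{-K}f(1/\zeta)\,\frac{e^{\lambda(\zeta-1)}}{\zeta-1}\,d\zeta .$$

This integral converges absolutely. For $a>1$, expand $(\zeta-1)^{-1}=\sum_{j\ge0}\zeta^{-j-1}$ and use $\frac1{2\pi i}\int\zeta^{-n-1}e^{\lambda\zeta}d\zeta=\lambda^n/n!$. This shows that $I_a(f)=L(f)$. Moving the line across the pole at $1$ gives $L(f)=f(1)+I_{3/4}(f)$.

*Bias.* On the line $\operatorname{Re}\zeta=a$ we have $\int|\zeta|^{-2}|d\zeta|=\pi/a$. For $a=3/4$ we also have $|\zeta-1|\ge1/4$. Lemma 4 gives

$$|\mathbb ET-\Phi_G(1)|\le\frac1{2\pi}\cdot8^{K-1}N\cdot4e^{-3K}\cdot\frac{4\pi}3\le2^{-K}N.\tag{5}$$

*Variance.* Take $a=1/p$ and $u=1/(p\zeta)$. Then $\operatorname{Re}(1/u)=1$, $|\zeta-1|\ge|\zeta|/2$, and $\zeta^{-K}\Phi_{\tilde G}(u)=p^K\Psi_{\tilde G}(u)$. Lemma 4 and Minkowski's inequality give

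$$\sqrt{\operatorname{Var}T}\le\sqrt2\,(8p)^Ke^{12K/p}\sqrt{Nd}\le e^{13K/p}\sqrt{Nd}.\tag{6}$$

We use $T$ when $d\ge p^{-2}$, where $\Lambda=1/p$.

### 2.3 A modification for $d<p^{-2}$

Let $Z_A=|\partial A\cap S|$ and $r=\lceil13K\sqrt d\,\rceil$. Define $T'=\sum_{|A|\le K}Y_A$, summing over clusters of $G$, where

$$Y_A=\mathbf 1_{A\subseteq S}\;p^{-|A|}\sum_{j=0}^r\binom{Z_A}j(-1/p)^jw_{|A|+j}.$$

This is a function of $\tilde G$. It would equal $T$ if the sum over $j$ were not truncated.

Take $s=1/(d+1)$ in (3). For $|A|\le K$ we have $|\partial A|\le Kd$, so $W_s(A)\ge(e(d+1))^{-K}$. Each vertex therefore lies in at most $(e(d+1))^K\le R:=e^{2K\sqrt d}$ such clusters.

*Bias.* We have $w_{|A|+j}\le\lambda^j/j!$ and $\mathbb E\binom{Z_A}jp^{-j}=\binom{|\partial A|}j\le(Kd)^j/j!$. Using $\sum_jx^j/(j!)^2\le e^{2\sqrt x}$, we obtain

$$|\mathbb ET'-\mathbb ET|\le NR\sum_{j>r}\frac{(\lambda Kd)^j}{(j!)^2}\le NR\,4^{-r}e^{4\sqrt{\lambda Kd}}\le2^{-K}N.\tag{7}$$

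The last step holds because $2+4\sqrt{12}-13\log4<-2$.

*Variance.* Since $p\sqrt d<1$,

$$|Y_A|\le p^{-K}2^{Z_A}\sum_{j\le r}\frac{(\lambda/p)^j}{j!}\le p^{-K}2^{Z_A}(p\sqrt d)^{-r}e^{\lambda\sqrt d}.$$

Also $\mathbb E4^{Z_A}\le e^{3pKd}\le e^{3K\sqrt d}$ and $\log(1/p)\le\Lambda$. Hence $\mathbb EY_A^2\le e^{CK\Lambda}$.

The variables $Y_A$ and $Y_{A'}$ are independent unless $A'$ contains a vertex within distance 2 of $A$. For each $A$ there are at most $K(d+1)^2R$ such clusters $A'$. Thus

$$\operatorname{Var}T'\le NK(d+1)^2R^2e^{CK\Lambda}\le Ne^{C'K\Lambda}.\tag{8}$$

### 2.4 Choosing $K$

In both regimes, (4)–(8) give

$$\mathcal E_{\rm all}\le\frac1K+2^{1-K}+e^{C_1K\Lambda}\sqrt{d/N}$$

for an absolute constant $C_1$. Put $\ell=\log(N/d)$ and $K=\lfloor\ell/(4C_1\Lambda)\rfloor$. If $K=0$, the trivial bound $\mathcal E_{\rm all}\le1$ suffices. Otherwise the last term is at most $e^{-\ell/4}\le4/\ell$, so $\mathcal E_{\rm all}\le C\Lambda/\ell$. ∎

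## 3. Two tools for lower bounds

**Lemma 5.** If $1\le d<N$ and $\mathcal G$ contains all $N$-vertex forests of maximum degree at most $d$, then $\mathcal E(\mathcal G)\ge c\sqrt{d/N}$.

*Proof.* Take $M=\lfloor N/(d+1)\rfloor$ disjoint blocks of $d+1$ vertices, each with a designated center. Independently make each block a star or an empty graph, with equal probabilities. Leave the remaining vertices isolated. Even with labels revealed, the observation says nothing about a block whose center is unsampled. So the Bayes squared error is at least $qMd^2/4\ge cNd$. ∎

Our other priors have a random number of vertices. The next lemma shows that padding them to exactly $N$ vertices reveals little.

**Lemma 6.** There is an absolute constant $c_0\in(0,1/2]$ with the following property. Let $F_0,F_1$ be random graphs such that, whenever $v(F_i)\le c_0N$, padding $F_i$ with isolated vertices gives a member of $\mathcal G$. Put $\Delta=|\mathbb E\,\mathrm{rk}F_0-\mathbb E\,\mathrm{rk}F_1|$. Suppose that for $i=0,1$,

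$$\mathbb P(v(F_i)>c_0N)\le\tfrac1{20},\qquad\sqrt{\operatorname{Var}\mathrm{rk}F_i}\le\tfrac\Delta{20},\qquad\mathrm{TV}(\tilde F_0,\tilde F_1)\le\tfrac12 .$$

Then $\mathcal E(\mathcal G)\ge\Delta/(20N)$.

*Proof.* By unimodality and the standard bound on binomial point probabilities,

$$\mathrm{TV}(\mathrm{Bin}(i,p),\mathrm{Bin}(i+1,p))=p\max_y\mathbb P(\mathrm{Bin}(i,p)=y)\le C\sqrt{p/(i+1)}.$$

Summing over $i$ gives, for $n\ge1$ and $n'\ge0$,

$$\mathrm{TV}(\mathrm{Bin}(n,p),\mathrm{Bin}(n',p))\le C\sqrt p\,|\sqrt n-\sqrt{n'}|\le C\sqrt{p/n}\;|n-n'|.$$

Fix $F$ with $v(F)\le c_0N$, and let $n=N-v(F)$. A sample of the padded graph consists of $\tilde F$ and $\mathrm{Bin}(n,p)$ further isolated vertices. Given only $\tilde F$, simulate this by adding $\mathrm{Bin}(n',p)$ isolated vertices, where $n'=(N-\lfloor v(\tilde F)/p\rfloor)_+$. We have $\mathbb E|n-n'|\le2\sqrt{v(F)/p}$. So the simulation has total variation error at most $C\sqrt{c_0}$, which is at most $1/20$ for small $c_0$.

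The padded graph has $N-\mathrm{rk}F$ components. Suppose an estimator has root mean squared error below $\Delta/20$ on $\mathcal G$. Apply it to the sample simulated from $\tilde F_i$. By two applications of Chebyshev's inequality, its output is at distance less than $\Delta/2$ from $N-\mathbb E\,\mathrm{rk}F_i$, except with probability at most $\frac2{20}+\frac2{25}=0.18$. This forces $\mathrm{TV}(\tilde F_0,\tilde F_1)\ge0.64$, a contradiction. ∎

## 4. The lower bound in Theorem 1

Two $k$-cycles and one $2k$-cycle are both double covers of a $k$-cycle. They look alike unless the sample meets all $k$ fibers, which costs a factor of about $2p$ per fiber. We reduce this factor to $e^{-c\Lambda}$ by mixing in a few blown-up cycles whose samples imitate those of ordinary cycles.

### 4.1 A signed measure imitating a single vertex

Let $\beta_x$ be the law of a pair of independent $\mathrm{Bin}(x,p)$ variables. For a finitely supported signed measure $\mu$ on words $x=(x_1,\dots,x_k)$ of positive integers, define

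$$\|\mu\|_*=\sum_{y_1,\dots,y_k\in\mathbb Z_{\ge0}^2\setminus\{(0,0)\}}\Big|\sum_x\mu(x)\prod_{i=1}^k\beta_{x_i}(y_i)\Big|.$$

This seminorm is multiplicative under tensor products, and $\|\mu\|_*\le\|\mu\|$.

**Lemma 7.** There is an absolute constant $\kappa_0$ such that, if $\kappa\ge\kappa_0$, some signed measure $\nu$ on the integers in $[1,\kappa^2/2]$ satisfies

$$\|\nu\|\le\tfrac1{20},\qquad\sum_xx^2|\nu(x)|\le C,\qquad4\|\delta_1-\nu\|_*\le e^{-c\Lambda}.$$

*Proof.* For $m\ge1$ let $Y=\{2,3\}\cup\{1^2,\dots,m^2\}$, and put $a_y=\prod_{y'\in Y\setminus\{y\}}y'/|y'-y|$. The identity

$$\prod_{1\le j\le m,\ j\ne i}\frac{j^2}{|j^2-i^2|}=\frac{2(m!)^2}{(m-i)!\,(m+i)!}\le2$$

gives $a_{i^2}\le12/(|i^2-2|\,|i^2-3|)$. The numbers $a_2,a_3$ are bounded uniformly in $m$, because $\prod_jj^2/|j^2-y|$ converges for $y=2,3$. Thus $\sum_yya_y\le C_2$ for an absolute integer $C_2$.

Set $h=20C_2$ and define

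$$\nu(hy)=\frac1{hy}\prod_{y'\in Y\setminus\{y\}}\frac{y'-1/h}{y'-y}\qquad(y\in Y),$$

with $\nu=0$ elsewhere. Then $|\nu(hy)|\le a_y/(hy)$, which gives the first two bounds. The support lies in $[1,D]$, where $D=3hm^2$.

Let $\sigma=\delta_1-\nu$. If $P$ is a polynomial with $\deg P\le m$ and $P(0)=0$, then Lagrange interpolation of $P(x)/x$ at the nodes $hy$ shows that $\sum_x\sigma(x)P(x)=0$.

The quantity $\|\sigma\|_*$ is the sum of the absolute values of the nonconstant coefficients of

$$\sum_x\sigma(x)(q+pu)^x(q+pv)^x=\sum_{a,b\ge0}p^{a+b}(u-1)^a(v-1)^b\sum_x\sigma(x)\binom xa\binom xb .$$

The terms with $1\le a+b\le m$ vanish, and the term $a=b=0$ is constant. By Vandermonde's identity,

$$\|\sigma\|_*\le2\sum_{n>m}(2p)^n\binom{2D}n\le2\sum_{n>m}(12ehpm)^n.$$

Take $\kappa_0=400h$ and $m=\lfloor\kappa/\kappa_0\rfloor\ge\kappa/(2\kappa_0)$. Then $D\le\kappa^2/2$ and $12ehpm\le p\kappa/10\le1/10$. Hence $4\|\sigma\|_*\le(p\kappa/e)^m\le e^{-\Lambda/(2\kappa_0)}$. ∎

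Write $\mathbf 1=(1,\dots,1)$ and $|x|=\sum_ix_i$.

**Lemma 8.** For each $k\ge1$ there is a signed measure $\mu=\delta_{\mathbf 1}-\rho$ on $\{1,\dots,\lfloor d/2\rfloor\}^k$ with

$$\|\rho\|\le\tfrac12,\qquad\sum_x|x|^2|\rho(x)|\le C,\qquad\|\mu\|_*\le e^{-ck\Lambda}.$$

*Proof.* If $\kappa<\kappa_0$, take $\rho=0$. In this case $\Lambda\le C\log(1/p)$, and $\|\delta_1\|_*=p(2-p)\le p^{1/3}$.

Otherwise take $\nu$ from Lemma 7 and $\sigma=\delta_1-\nu$. Expand $\delta_{\mathbf 1}=(\sigma+\nu)^{\otimes k}$ into $2^k$ products. Let $\mu$ be the sum of the products with at least $k/2$ factors $\sigma$, and let $\rho$ be the sum of the others. Then

$$\|\mu\|_*\le2^k\|\sigma\|_*^{k/2}\le e^{-ck\Lambda},\qquad\|\rho\|\le2^k\Big(\frac{21}{20}\cdot\frac1{20}\Big)^{k/2}\le2^{-k}.$$

Both $|\sigma|$ and $|\nu|$ have bounded second moments. So inserting a weight $x_i^2$ multiplies the bound on $\|\rho\|$ by at most a constant. Since $|x|^2\le k\sum_ix_i^2$, we get $\sum_x|x|^2|\rho(x)|\le Ck^22^{-k}\le C'$. ∎

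### 4.2 The graphs

Let $k\ge4$ be even. For a word $x$, take disjoint independent sets $V_i^a$ of size $x_i$, for $1\le i\le k$ and $a\in\{1,2\}$. Join $V_i^a$ completely to $V_{i+1}^a$ for $i<k$. Complete the graph in one of two ways:

- In $H^+(x)$, join $V_k^a$ completely to $V_1^a$.
- In $H^-(x)$, join $V_k^a$ completely to $V_1^{3-a}$.

Both graphs are bipartite, with $2|x|$ vertices and maximum degree at most $2\max_ix_i$. The graph $H^+(x)$ has two components and $H^-(x)$ has one.

Let $P_x^\pm$ be the laws of their samples. Each sample is determined by the counts $y_i=(|V_i^1\cap S|,|V_i^2\cap S|)$, and we denote it by $H^\pm[y]$. Given $y$, it does not depend on $x$.

Suppose some $y_i=(0,0)$, and take the first such $i$. Form $y'$ by swapping the two entries in each of $y_1,\dots,y_{i-1}$. The map $y\mapsto y'$ is a probability-preserving involution. Swapping the superscripts in those layers shows that $H^+[y]\cong H^-[y']$. All such $y$ therefore cancel in $P_x^+-P_x^-$, and consequently

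$$\Big\|\sum_x\mu(x)(P_x^+-P_x^-)\Big\|\le2\|\mu\|_*.\tag{9}$$

### 4.3 The priors

Take $\mu$ from Lemma 8, so that $\frac12\le\sum_x\mu(x)\le\|\mu\|\le\frac32$. Draw $x$ with probability $|\mu(x)|/\|\mu\|$. Under prior 0, a *block* is $H^{\operatorname{sgn}\mu(x)}(x)$. Under prior 1, it is the graph with the opposite sign. All blocks have maximum degree at most $d$, and they have three further properties.

1. The mean ranks under the two priors differ by $\sum_x\mu(x)/\|\mu\|\ge1/3$.
2. By (9), the sampled blocks are at total variation distance at most $2e^{-ck\Lambda}$.
3. We have $\mathbb E(|x|-k)^2\le2\sum_x|x|^2|\rho(x)|\le C$. So a block has mean size at most $Ck$, and its rank has variance at most $C$.

Let $k\ge4$ be the least even integer with $2Ne^{-ck\Lambda}\le1/2$. Then $k\le C\max\{1,(\log N)/\Lambda\}$. Let $F_i$ be a disjoint union of $M=\lfloor c_1N/k\rfloor$ independent blocks from prior $i$.

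For a small absolute constant $c_1$, Markov's inequality gives the size condition of Lemma 6. The choice of $k$ gives the total variation condition. We also have $\Delta\ge M/3$, $\operatorname{Var}\mathrm{rk}F_i\le CM$ and $M\to\infty$ uniformly as $N\to\infty$. So the variance condition holds once $N$ exceeds an absolute constant. Lemma 6 yields

$$\mathcal E_{\rm all}\ge\frac{M}{60N}\ge c\min\Big\{1,\frac\Lambda{\log N}\Big\}.$$

Bounded $N$ is covered by Lemma 5. Every graph used is bipartite. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bound

A chordal graph has an ordering $v_1,\dots,v_N$ in which the set $A_j$ of earlier neighbors of each $v_j$ is a clique. Then $\mathrm{rk}\,G=\#\{j:A_j\ne\emptyset\}$. Put $b_j=\mathbf 1_{v_j\in S}$ and $g_j=g(|A_j\cap S|)$, and estimate $\mathrm{rk}\,G$ by

$$\hat r=\frac1p\sum_jb_jg_j .$$

The ordering restricts to an ordering of $\tilde G$ of the same kind. The numbers $|A_j\cap S|$ with $v_j\in S$ are the roots, with multiplicity, of the chromatic polynomial of $\tilde G$. So $\hat r$ is a function of $\tilde G$ [KW, Lemmas 1 and 4].

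The bias of $\hat r$ is at most $N\max_j|\mathbb Eg(X_j)-\mathbf 1_{j\ge1}|$. To bound the variance, let $\tau^2=\max_j\mathbb Eg(X_j)^2$ and write

$$\hat r=\sum_j(b_j/p-1)g_j+\sum_jg_j.$$

The first sum consists of martingale differences, so its variance is at most $N\tau^2/p$.

For the second sum, expand each $g_j$ in the orthonormal basis $\prod_{v_i\in U}(b_i-p)/\sqrt{pq}$. Only sets $U\subseteq A_j$ occur, and each nonempty $U$ lies in at most $d$ of the sets $A_j$. Applying Cauchy–Schwarz to each coefficient gives

$$\operatorname{Var}\sum_jg_j\le d\sum_j\operatorname{Var}g_j\le Nd\tau^2 .$$

Thus $\sqrt{\operatorname{Var}\hat r}\le\sqrt2\,Nt\tau$. The estimators $N-\hat r$ show that $\mathcal E_{\rm ch}\le\sqrt2\,\Gamma$.

### 5.2 Duality

For a signed measure $\mu$ on $\{0,\dots,\omega-1\}$, let $\tilde\mu(x)=\sum_j\mu_j\mathbb P(X_j=x)$ be its thinning. The objective defining $\Gamma$ is the maximum of

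$$\sum_{j\ge1}\mu_j-\sum_x\tilde\mu(x)g(x)+t\Big(\sum_x\tilde\pi(x)g(x)^2\Big)^{1/2}$$

over $\|\mu\|\le1$ and probability vectors $\pi$. This expression is continuous, convex in $g$, and concave in $(\mu,\pi)$, and $(\mu,\pi)$ ranges over a compact convex set. Sion's minimax theorem lets us minimize over $g$ first. With the convention $0/0=0$, this gives

$$\Gamma=\max\Big\{\sum_{j\ge1}\mu_j:\ \|\mu\|\le1,\ \ \sum_x\frac{\tilde\mu(x)^2}{\tilde\pi(x)}\le t^2\text{ for some probability vector }\pi\Big\}.\tag{10}$$

In particular, $\Gamma\le1$.

### 5.3 Lower bound

Let $r=d-\omega+2$, so that $1\le r\le d$. For $0\le j<\omega$, let $U_j^-$ be a $j$-clique together with $r$ isolated *outer* vertices. Form $U_j^+$ by joining every outer vertex to the whole clique. These graphs are chordal, with at most $d+1$ vertices and clique number at most $\omega$. Also

$$\mathrm{rk}\,U_j^+-\mathrm{rk}\,U_j^-=r\,\mathbf 1_{j\ge1}.$$

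Take an optimal pair $(\mu,\pi)$ in (10). Let $\eta$ be the average of $\pi$ and a probability vector dominating $|\mu|$. Prior 0 gives the block $U_j^\pm$ probability $\eta_j/2$. Prior 1 gives it probability $\eta_j/2\pm\mu_j/4$, which is nonnegative. The mean ranks differ by $r\Gamma/4$.

Reveal the numbers of sampled clique vertices and sampled outer vertices. If an outer vertex is sampled, reveal the sign as well. These data determine the sampled block. When no outer vertex is sampled, they have the same law under both priors. So the $\chi^2$ divergence for one block is at most

$$\frac{1-q^r}4\sum_x\frac{\tilde\mu(x)^2}{\tilde\eta(x)}\le\frac12\min\{1,pd\}\,t^2\le\frac dN .$$

Take $M=\lfloor c_0N/(d+1)\rfloor$ independent blocks. Their total size is at most $c_0N$. Their joint divergence is at most $e^{c_0}-1\le1$, so the total variation distance is at most $1/2$. The total rank has standard deviation at most $d\sqrt M$, and $\Delta=Mr\Gamma/4$.

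Let $C_3$ be a large absolute constant. If $r\Gamma/d\le C_3\sqrt{d/N}$, Lemma 5 already gives $\mathcal E_{\rm ch}\ge c\,r\Gamma/d$. Otherwise $N/d\ge C_3^2$, so $M\ge c_0N/(4d)$ and $\Delta\ge20d\sqrt M$. Lemma 6 then gives the same conclusion.

### 5.4 Evaluating $\Gamma$

**(a)** Put $n=\omega-1$. The function $g(x)=1-(-q/p)^x$ has zero bias, and $\mathbb E(q/p)^{2X_j}=(q/p)^j$. Hence $\Gamma\le2\theta$.

For the lower bound, take $\pi=\delta_n$ and $\mu_j=a(-1)^{j+1}\binom nj$ in (10), where $a=\min\{2^{-n},\theta\}$. Then $\|\mu\|\le1$, $\sum_{j\ge1}\mu_j=a$, and $|\tilde\mu(x)|=ap^n\binom nx$. Thus $\sum_x\tilde\mu(x)^2/\tilde\pi(x)=a^2(p/q)^n\le t^2$, so $\Gamma\ge a$.

**(b)** We may assume $t\le1$. Let $\mathbb D_a$ be the closed disc with diameter $[1-2a,1]$. The substitution $y=1-1/\zeta$ identifies $\mathbb D_a\setminus\{1\}$ with the half-plane $\operatorname{Re}\zeta\ge1/(2a)$.

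For $\mu$ feasible in (10), put $F(y)=\sum_j\mu_jy^j$. Then $|F|\le1$ on $\mathbb D_1$. We have $F(q+pu)=\sum_x\tilde\mu(x)u^x$, and $\|\tilde\mu\|\le t$ by Cauchy–Schwarz, so $|F|\le t$ on $\mathbb D_p$. Hadamard's three-lines theorem on the strip $1/2\le\operatorname{Re}\zeta\le1/(2p)$, evaluated at $\zeta=1$, gives $|F(0)|\le t^{p/q}$. Hence

$$\sum_{j\ge1}\mu_j=F(1)-F(0)\le2t^{p/q}.$$

**(c)** Put $\ell=\log(1/t)\ge1$ and $\alpha=1-p/\ell$, and let

$$f(y)=\exp\Big(-\frac{p\ell}q\cdot\frac{1+y}{1-y}\Big)=\sum_{j\ge0}f_jy^j .$$

Then $f(0)=t^{p/q}$. Also $|f|\le1$ in the unit disc, so $\sum_jf_j^2\le1$.

We have $\alpha\mathbb D_p\subseteq\mathbb D_a$ for $a=p(1+1/(2\ell))$. On this disc,

$$\operatorname{Re}\frac{1+y}{1-y}\ge\frac1a-1\ge\frac qp-\frac1{2p\ell}.$$

Hence $|f(\alpha y)|\le et$ for $y\in\mathbb D_p$.

By Cauchy–Schwarz, $\sum_{j\ge J}|f_j|\alpha^j\le\alpha^J\sqrt{\ell/p}$ for every $J\ge0$. Choose an integer $J$ with $\ell/p\le J\le C_p'\ell^2$ for which this bound is at most $t$. Set $\mu_j=-f_j\alpha^j/(8\sqrt J)$ for $j<J$, and $\mu_j=0$ otherwise.

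Then $\|\mu\|\le1$, and the generating function of $\mu$ is bounded by $t/(2\sqrt J)$ on $\mathbb D_p$. Parseval's identity gives $\sum_x\tilde\mu(x)^2\le t^2/(4J)$.

Let $\pi$ be uniform on $\{0,\dots,n-1\}$, where $n=\lceil J/p\rceil$. The hypothesis on $\omega$ ensures that $n\le\omega$. For $x<J$,

$$\tilde\pi(x)=\frac{\mathbb P(X_n>x)}{np}\ge\frac1{4J},$$

because $J\le np\le2J$ and $\mathbb P(X_n\ge\lfloor np\rfloor)\ge1/2$. So $\mu$ is feasible in (10), and

$$\Gamma\ge\frac{t^{p/q}-4t}{8\sqrt J}.$$

Since $\Gamma$ is nondecreasing in $\omega$, part (a) with $\omega=2$ also gives $\Gamma\ge t$. Therefore $t^{p/q}\le(8\sqrt J+4)\Gamma$, which proves (c). ∎

**Proof of (2).** The upper bound follows from (b), since $t^2\le2d/(pN)$ and $(2/p)^{p/q}\le2e$. For the lower bound, use Lemma 5 if $t>1/e$. Otherwise restrict to clique number $\lfloor d/2\rfloor$ and use (c), noting that $t^2\ge d/N$. ∎

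## 6. Proof of Corollary 2

**(b)** The function $p\mapsto\Lambda$ is decreasing. Its inverse is $p=1/\Lambda$ for $\Lambda\le\sqrt d$, and $p=d^{-1/2}e^{1-\Lambda/\sqrt d}$ for $\Lambda\ge\sqrt d$. These two expressions are comparable when $\Lambda\asymp\sqrt d$. By Theorem 1 the critical value is $\Lambda\asymp\varepsilon\log N$, and substituting it gives the claim.

**(a)** Sufficiency follows from Theorem 1. For necessity, fix $B>0$ and suppose $\log(N/d)\le B\Lambda$. We show that $\mathcal E_{\rm all}$ is at least a positive constant depending only on $B$.

Theorem 1 gives this if $d\le\sqrt N$, if $\Lambda\ge\log N$, or if $N$ is bounded in terms of $B$. In the remaining case $\kappa\le\Lambda<\log N<\sqrt d$, so $\kappa=\Lambda=1/p$. If $\kappa<\kappa_0$, then $N/d\le e^{B\kappa_0}$ and Lemma 5 applies.

Otherwise take $\sigma=\delta_1-\nu$ from Lemma 7, and put $\sigma_0=\sigma-(\sum_x\sigma(x))\delta_0$. This measure has total mass zero, $\|\sigma_0\|\le3$, and $|\sigma_0(0)|\ge19/20$. Since the total mass is zero, $\|\sum_x\sigma_0(x)\beta_x\|\le2\|\sigma\|_*$. Taking a marginal gives $\|\tilde\sigma_0\|\le e^{-c\Lambda}$.

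Let $k=\lceil B/c\rceil$, and let $\mu=\pm(\sigma_0/3)^{*k}$ be the convolution power, with the sign chosen so that $\mu_0<0$. Its support lies in $[0,k\log^2N]$, which is below $\omega=\lfloor d/2\rfloor$ for large $N$. Choose a probability vector $\pi\ge|\mu|$, so that $\tilde\pi\ge|\tilde\mu|$. Thinning commutes with convolution, so

$$\sum_x\frac{\tilde\mu(x)^2}{\tilde\pi(x)}\le\|\tilde\mu\|\le e^{-B\Lambda}\le\frac dN\le t^2 .$$

By (10), $\Gamma\ge-\mu_0\ge(19/60)^k$. Theorem 3 now gives $\mathcal E_{\rm all}\ge\mathcal E_{\rm ch}\ge c\,(19/60)^k$.

The final assertion of (a) follows from $1\le\Lambda\le1/p$. ∎
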